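\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{result}{Result}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mt}{m_{\rm trk}}

\title{All-order initial state corrections to the reaction
$e^+e^-\to\mu^+\mu^-\gamma$ and their exact cancellation in
pion form factor measurements with cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pion form factors measured by KLOE and BaBar still disagree. Both
experiments use $\mu^+\mu^-\gamma$ events for normalisation, but cuts on the
tracks spoil the cancellation of initial state corrections between pions and
muons. These corrections are presently known at NLO with resummation and, for
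tagged photons only, at NNLO. In this article they are removed from the ratio
to all orders. We construct event weights which depend only on the two track
momenta and make the cancellation exact, with full mass dependence and for
photons at any angle. Bounded weights are shown to exist for the KLOE and
BaBar selections used in the complete NLO study of Campanario et al., including
the track mass cut, and a family of weights is given in closed form. For KLOE
the construction is extended to final state radiation. For an estimator with
positive weights we derive an all-order two-sided bound on the bias. The
charge-even interference between initial and final state radiation is not
removed and remains known at NLO.
\end{abstract}

\section{Introduction}\label{sec:intro}

The cross section for $e^+e^-\to\pi^+\pi^-$ gives the largest part of the
hadronic vacuum polarisation contribution to the muon anomalous magnetic
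moment. Its measurements disagree by more than their errors, and radiative
corrections are among the suspected causes. The available theoretical tools are
reviewed in Ref.~\cite{RMCL}.

With the radiative return method~\cite{BKM}, the form factor $F_\pi$ is obtained
from events in which the beams have lost energy to photons.
BaBar~\cite{BaBar12,BaBar26} and KLOE~\cite{KLOE12} divide the spectrum of such
pion events by that of muon events. Without cuts on the tracks, initial state
corrections (ISC) cancel in this ratio. With cuts they do not, even if the cuts
are identical, because pions and muons have different angular
distributions~\cite{Rodrigo}. The resulting acceptance factor is taken from an
event generator and inherits its perturbative error.

Campanario et al.~\cite{NLO} completed the next-to-leading order (NLO)
calculation of $e^+e^-\to\mu^+\mu^-\gamma$. They found that the terms previously
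absent from the generator PHOKHARA change charge-averaged spectra by at most
0.1\% at KLOE and 0.3\% at BaBar, far less than the discrepancy of 2\% or more.
The pion channel followed in Ref.~\cite{NLOpi}. Attention then moved to higher
orders. Davier et al.~\cite{DHLMZ} argued that these could matter at the percent
level, and noted that the KLOE ratio is only partly protected because the two
samples have different track mass cuts. The NLO result has since been matched
to a parton shower~\cite{NLOPS}, and soft photons have been
resummed~\cite{CEEX,Sherpa}. The highest fixed order reached is the NNLO
calculation of the ISC in Ref.~\cite{NNLO}. It needs a photon at large angle, so
it does not cover the small angle selection of KLOE. Each of these calculations
leaves an ISC uncertainty at the next order.

In this article that uncertainty is eliminated from the ratio. We find weights
$w_\pi$ and $w_\mu$, vanishing outside the experimental acceptance, such that
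the weighted spectra in the squared pair mass $q^2$ obey
\begin{equation}\label{eq:main}
 \frac{d\sigma^{\rm ISC}_\pi[w_\pi]/dq^2}{d\sigma^{\rm ISC}_\mu[w_\mu]/dq^2}
 =\frac{\beta_\pi^3\,|F_\pi(q^2)|^2}{2\beta_\mu(3-\beta_\mu^2)},
 \qquad \beta_f=\sqrt{1-4m_f^2/q^2},
\end{equation}
to all orders in $\alpha$. No soft, collinear or small mass approximation is
made. This is an exact statement about a suitably chosen observable. It is not a
complete NNLO calculation of the unweighted cross section.

Several ingredients are borrowed. The separation into production and decay
tensors is standard in the radiative return~\cite{Rodrigo} and in the Drell--Yan
process~\cite{CS,EMST}. Its form with final state radiation (FSR) is discussed
in Ref.~\cite{BMT}, where Born kinematics is restored by recombining all FSR
photons with the leptons. Here only the bare tracks are used.
Jadach~\cite{Jadach} proposed to carry the matrix element of a muon generator
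over to pions. Event weights were used against acceptance effects in Drell--Yan
measurements by Bodek~\cite{Bodek} and Glazov~\cite{Glazov}, in the latter case
with the boson polarisation as theoretical input. The variance minimisation
below is that of optimal observables~\cite{OO}. To our knowledge, the new
elements are the exact matching of the two channels under cuts, the proof that
the KLOE and BaBar cuts allow it, its extension to FSR, and the bound of
Section~\ref{sec:impact}.

Section~\ref{sec:rc} classifies the corrections and constructs the weights.
Section~\ref{sec:impl} applies them to KLOE and BaBar. Analytic tests and the
statistical cost are the subject of Section~\ref{sec:tests}, and the
consequences for the form factor that of Section~\ref{sec:impact}. We conclude
in Section~\ref{sec:concl}. The cuts and the longer derivations are collected
in the appendices. No simulation was performed, and all our numbers are
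evaluations of the formulae shown.

\section{Radiative corrections to $e^+e^-\to\mu^+\mu^-\gamma$ beyond NLO}
\label{sec:rc}

The unpolarised beams have total momentum $P=p_1+p_2$, with $P^2=s$. Components
refer to their centre-of-mass frame, with the $z$ axis along the beams. The
observed particles, of type $f=\mu$ or $\pi$, have momenta $q_1$ and $q_2$. We
describe them by $q=q_1+q_2$ and by the direction $n$ of $q_1$ in the rest frame
of $q$, and write $\av{\cdots}=\int d\Omega_n/4\pi\,(\cdots)$. A momentum $q$ is
called physical if it lies above the pair threshold and $P-q$ lies in the closed
forward light cone.

A weight $w(q,n)$ is a real function which vanishes for rejected events, and
$\sigma_f[w]=\int w\,d\sigma_f$. An ordinary fiducial cross section has $w=1$ on
accepted events. All weights are charge blind, $w(q,n)=w(q,-n)$.

\subsection{Classes of diagrams}\label{sec:classes}

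Consider a cut diagram, of any order, for a final state with one muon pair. The
two muons lie on one closed fermion trace. Let $N$ be the number of photon
lines, real or virtual, with exactly one end on this trace.

Reversing the orientation of the trace exchanges $q_1$ and $q_2$ and gives a
factor $-1$ for each vertex on it. Photons with both ends on the trace
contribute two vertices, so the total factor is $(-1)^N$. Diagrams with odd $N$
therefore cancel in $\sigma_\mu[w]$.

The amplitude on each side of the cut is connected, and so contains at least one
of the $N$ lines as a virtual photon. For $N=2$ there is exactly one on each
side. These diagrams factorise into $e^+e^-\to\gamma^*(Q)+X$ and
$\gamma^*(Q)\to\mu^+\mu^-+\text{photons}$. They contain all ISC, the vacuum
polarisation of the exchanged photon, all photonic FSR, and all products of
these.

We call the sum of the diagrams with even $N\ge4$ the non-factorisable part
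$\sigma^{\rm nf}$. It starts at order $\alpha^4$, which is NLO for the radiative
process. Its photonic terms at that order are the charge-even interferences of
the pentagon and box diagrams with the tree amplitude, and their real emission
partners, all calculated in Ref.~\cite{NLO}. It also contains backgrounds such
as two-photon production of the pair. For pions the same classification applies,
with the hadronic part of the diagram in place of the trace, because the strong
interaction conserves $C$.

\subsection{Initial state corrections}\label{sec:isc}

Let $J^\nu$ be the full amplitude for $e^+e^-\to\gamma^*(Q)+X$. Since
$Q\cdot J=0$, it has only spatial components in the rest frame of $Q$. All ISC
are thus contained in a Hermitian $3\times3$ matrix,
\begin{equation}\label{eq:rho}
 d\rho^{ij}(Q)\propto\frac{d^4Q}{|1-\Pi(Q^2)|^2}
 \sum_{X,\,\rm spins}\int d\Phi_X\,\delta^4(P-Q-p_X)\,J^iJ^{j*}.
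\end{equation}
Here $\Pi$ is the vacuum polarisation, which is not included in $F_\pi$. The sum
runs over any number of photons and pairs. A condition on $X$ which is common to
both channels and independent of $n$, such as a tag on an initial state photon,
can be included in it. The matrix $d\rho$ is the same for pions and muons, and
when summed to all orders it is positive semidefinite.

Without FSR, the decay tensors in the rest frame are
$2Q^2(\one-\beta_\mu^2nn^T)$ for muons and $Q^2\beta_\pi^2|F_\pi|^2nn^T$ for
pions. Multiplying by the phase space factor $\beta_f$ and by $3/(4Q^2)$ turns
them into $R_fD_f(n)$, where
\begin{align}
 R_\mu&=\tfrac12\beta_\mu(3-\beta_\mu^2), &
 D_\mu(n)&=\frac{3\,(\one-\beta_\mu^2\,nn^T)}{3-\beta_\mu^2},\nonumber\\
 R_\pi&=\tfrac14\beta_\pi^3|F_\pi|^2, &
 D_\pi(n)&=3\,nn^T. \label{eq:D}
\end{align}
In both cases $\tr D_f=3$ and $\av{D_f}=\one$. Absorbing common factors into
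$d\rho$, we have
\begin{equation}\label{eq:master}
 \sigma_f[w]=\int R_f(Q^2)\,\tr\big(d\rho(Q)\,K_f[w](Q)\big)
 +\sigma_f^{\rm nf}[w].
\end{equation}
We call $K_f[w]$ the response of the weight. It is the decay tensor, divided by
$R_f$ and integrated against $w$. Its expansion in FSR is
\begin{equation}\label{eq:K}
 K_f=\sum_{j\ge0}\alpha^jK_f^{(j)},\qquad
 K_f^{(0)}[w](Q)=\av{w(Q,n)\,D_f(n)}.
\end{equation}
The ISC cross section $\sigma_f^{\rm ISC}$ is the term with $K_f^{(0)}$ and the
full $d\rho$. In that term $q=Q$.

Suppose now that two weights are \emph{matched},
\begin{equation}\label{eq:match}
 K^{(0)}_\pi[w_\pi](Q)=K^{(0)}_\mu[w_\mu](Q)
 \quad\text{for every physical }Q.
\end{equation}
The two integrands in Eq.~\eqref{eq:master} then differ only by the factor
$R_\pi/R_\mu$, and Eq.~\eqref{eq:main} follows wherever its denominator is
nonzero. The integrands are proportional point by point, so this holds at each
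order and before the infrared regulator is removed.

Conversely, Eq.~\eqref{eq:match} is necessary if the cancellation is to hold for
every positive $d\rho$. To see this, concentrate $d\rho$ at one $Q$ and take it
proportional to $aa^T$, with $a$ an arbitrary real vector.

Equation~\eqref{eq:match} imposes six linear conditions at each $Q$. They can be
met inside an arbitrarily small acceptance.

\begin{result}\label{res:weights}
Fix $f$ and $Q$. Let $\chi(n)\ge0$ be bounded and even, and let the set
$\Omega$ on which it is positive have nonzero solid angle. Define a linear map
on real symmetric $3\times3$ matrices by
\begin{equation}\label{eq:G}
 G\Lambda=\av{\chi\,D_f\,\tr(\Lambda D_f)}.
\end{equation}
Then $G$ is invertible, and for every real symmetric $T$ the weight
\begin{equation}\label{eq:W}
 W_f[T](n)=\chi(n)\,\tr\big(D_f(n)\,G^{-1}T\big)
\end{equation}
satisfies $K_f^{(0)}[W_f[T]]=T$. Among all weights which vanish outside $\Omega$
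and have this response, it minimises $\av{w^2/\chi}$, the integral being taken
over $\Omega$.
\end{result}

\begin{proof}
Write $D_f=A\one+Bnn^T$, where $B\neq0$ and $3A+B=3$. If $G\Lambda=0$, then
\[
 0=\tr(\Lambda\,G\Lambda)=\av{\chi\,[\tr(\Lambda D_f)]^2}.
\]
The quadratic form $n^T(A\tr\Lambda\,\one+B\Lambda)n$ therefore vanishes on a
set of nonzero solid angle, and hence identically. Taking the trace of its
matrix gives $3\tr\Lambda=0$, and then $\Lambda=0$. So $G$ is invertible, and
inserting Eq.~\eqref{eq:W} into Eq.~\eqref{eq:K} gives $GG^{-1}T=T$.

Any other solution is $W_f[T]+v$ with $\av{vD_f}=0$. The cross term
$\av{vW_f[T]/\chi}=\tr(\av{vD_f}\,G^{-1}T)$ vanishes, which proves the minimum
property.
\end{proof}

The map $G$ is a $6\times6$ matrix of angular integrals over the acceptance. If
$1/\chi$ is proportional to the true angular distribution, $\av{w^2/\chi}$ is
proportional to the variance of the weighted count. A generator may be used to
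choose $\chi$. An error in that generator then increases the variance but causes
no bias.

\subsection{Final state photon emission}\label{sec:fsr}

With FSR the tracks give $q=Q-k$, where $k$ is the total momentum of the final
state photons. Although $Q$ is no longer measured, the response can still be
prescribed as a function of $Q$. Let $\mathcal D$ be a compact set of physical
momenta with two properties.
\begin{itemize}
\item[(i)] If $q\in\mathcal D$, $k$ lies in the closed forward light cone and
$q+k$ is physical, then $q+k\in\mathcal D$.
\item[(ii)] There is a smooth function $\chi(q,n)\ge0$, even in $n$, which for
each $q\in\mathcal D$ vanishes outside the acceptance but not identically.
\end{itemize}
In this subsection rest frames are reached by pure boosts. A function on the
physical region is called smooth if it is the restriction of a smooth function.

For a smooth weight which vanishes near threshold, $K^{(j)}_\mu[w]$ is finite,
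because soft singularities cancel for massive particles~\cite{YFS}. We denote by
$(S_j)$ the statement that it is also smooth in $Q$. Appendix~\ref{app:fsr}
proves $(S_1)$. For $j\ge2$, $(S_j)$ is the usual regularity of infrared safe
quantities away from thresholds, which we do not prove.

\begin{result}\label{res:fsr}
Let $T(Q)$ be smooth, real and symmetric, and zero outside $\mathcal D$. Define
\begin{equation}\label{eq:rec}
 T_0=T,\qquad T_j=-\sum_{i=1}^{j}\re K_\mu^{(i)}\big[W_\mu[T_{j-i}]\big],
 \qquad w=\sum_{j=0}^{J}\alpha^j\,W_\mu[T_j].
\end{equation}
For $J\le2$, the weight $w$ vanishes except on accepted events with
$q\in\mathcal D$, and $\re K_\mu[w]=T$ through order $\alpha^J$. The same holds
for any $J$ if $(S_j)$ holds for $j<J$.
\end{result}

\begin{proof}
Suppose that $T_0,\dots,T_{j-1}$ are smooth and vanish outside $\mathcal D$. By
(ii) and Result~\ref{res:weights}, $G^{-1}$ is smooth near $\mathcal D$. The
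corresponding weights are therefore smooth and vanish for $q\notin\mathcal D$.
It follows that $T_j$ is finite, and for $j<J$ it is smooth by
$(S_1),\dots,(S_j)$.

If $Q$ is physical, the weights entering $T_j(Q)$ are evaluated at physical
momenta $q=Q-k$. Thus $T_j(Q)\ne0$ requires that one such $q$ lies in
$\mathcal D$, and then $Q\in\mathcal D$ by (i). This completes the induction.

For $j\ge1$ the coefficient of $\alpha^j$ in $\re K_\mu[w]$ is
$T_j+\sum_{i=1}^j\re K_\mu^{(i)}[W_\mu[T_{j-i}]]=0$.
\end{proof}

The recursion uses only the decay of a virtual photon through order $\alpha^J$.
It cancels that FSR together with its products with ISC of \emph{every} order.
The order $\alpha^J$ counts all final state photons, including a hard one
emitted at $Q=P$.

One factorisable term survives, since
\begin{equation}
 \tr(d\rho\,K)=\tr(\re d\rho\,\re K)-\tr(\im d\rho\,\im K).
\end{equation}
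An imaginary part is an antisymmetric tensor. It vanishes at tree level, where
the unpolarised traces are real. It also vanishes without real emission, because
parity forbids an antisymmetric tensor built from one vector. Each of the two
factors therefore needs a real emission and a loop. Their product is of order
$\alpha^6$, which is N$^3$LO for $\mu^+\mu^-\gamma$.

The same recursion applies to pions in scalar QED multiplied by $F_\pi(Q^2)$.
With the same $T$ in both channels, the two cross sections become integrals of
$R_\pi$ and $R_\mu$ against the same measure $\tr(d\rho\,T)$, up to the
remainders just described. The dependence on the model for pion FSR remains.

\section{Implementation of the weights for KLOE and BaBar}\label{sec:impl}

\subsection{Weights for the standard cuts}\label{sec:standard}

Result~\ref{res:weights} requires that the weighted sample has some acceptance
at every $Q$ where the other sample does. This must hold for all momenta reached
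by multiple emission, not only for one-photon kinematics. It does hold for the
selections of Ref.~\cite{NLO}, which are listed in Appendix~\ref{app:cuts}.

\begin{result}\label{res:cuts}
Let $0.34\le q^2/{\rm GeV}^2\le0.96$.
\begin{itemize}
\item[(a)] Count the muon events with the unchanged KLOE cuts. Select pions with
the same angular cuts and a track mass window containing
$[m_\pi,150~{\rm MeV}]$. There is a bounded pion weight for which
Eq.~\eqref{eq:main} holds to all orders.
\item[(b)] Count the pion events with the unchanged BaBar cuts. There is a
bounded weight on the muon events passing the same cuts for which
Eq.~\eqref{eq:main} holds to all orders.
\item[(c)] Keep only the KLOE cut on the track angles. There is a bounded muon
weight for which, to all orders,
\begin{equation}\label{eq:abs}
 \frac{d\sigma_\mu^{\rm ISC}[w]}{dq^2}
 =\frac{4\pi\alpha^2}{3q^2}\,\frac{R_\mu(q^2)}{|1-\Pi(q^2)|^2}\,
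 \frac{H(q^2,s)}{s},
\end{equation}
where $H$ is the radiator function without any cuts.
\end{itemize}
\end{result}

\begin{proof}
In (a) and (b), let $T$ be the response of the counted sample. In (c), let
$T=\one$, which is the response of a sample without cuts and so gives
Eq.~\eqref{eq:abs} by the definition of $H$. Take $\chi=1$ on the directions
which pass the $n$-dependent cuts of the weighted sample, and $\chi=0$
elsewhere. Cuts on $Q$ alone are respected because $W_f[T]=0$ where $T=0$.

In each case $T$ is bounded, and the closure $C$ of the set where $T\neq0$ is
compact. Appendix~\ref{app:kin} gives, for every $Q\in C$, a direction which is
accepted together with all nearby physical configurations. Hence a fixed patch
of directions is accepted throughout a neighbourhood of $Q$. On a small enough
neighbourhood the lowest eigenvalue of $G$ has a positive lower bound. Finitely
many such neighbourhoods cover $C$, so $W_f[T]$ is bounded.
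\end{proof}

Part (c) gives an absolute prediction for events inside the KLOE tracking
volume. For $m_e^2\ll s$, and inclusively in additional electron pairs, $H$ is
known through order $\alpha^2$~\cite{H2}. The three highest powers of
$L=\ln(s/m_e^2)$ are known at orders $\alpha^3$ to $\alpha^5$, and the two
highest at order $\alpha^6$~\cite{H6}; see also the independent calculation in
Ref.~\cite{AV}. Order $\alpha^3$ in $H$ is NNLO for the radiative process. These
inclusive results now apply to a fiducial observable with no acceptance
correction, provided that muons are identified without a track mass cut.

For KLOE, Result~\ref{res:fsr} applies with
\begin{equation}\label{eq:domain}
 \mathcal D=\{Q\text{ physical}:\ Q^2\ge0.34~{\rm GeV}^2,\
 \delta(Q)\le4~{\rm MeV}\},\qquad \delta(Q)=\sqrt s-Q_0-|\vec Q|,
\end{equation}
as shown in Appendix~\ref{app:kloe}. The weights respect the cuts on the track
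angles and on the track mass. The target $T$ can be confined to small missing
momentum angles and to one bin of $Q^2$. The corrections $T_j$ then also use
events at larger angles and masses, which measure the FSR feeding into that bin.
We make no corresponding claim for BaBar, where FSR has to be subtracted in the
usual way.

\subsection{Weights in closed form}\label{sec:closed}

No matrix inversion is needed if both samples are restricted to a common band.
For each $Q$ choose a unit vector $e_3$ in its rest frame, and put
$u=n\cdot e_3$. Choose $c(Q)>0$ so that all directions with $|u|<c$ are accepted
in both channels. Momenta $Q$ for which no such $c$ exists, or for which it is
very small, are dropped from both samples.

\begin{result}\label{res:band}
With $P_2(t)=(3t^2-1)/2$, the weights
\begin{equation}\label{eq:band}
 w_f=\theta(c-|u|)\,\big[1+g_f\,P_2(u/c)\big]
\end{equation}
are matched if and only if
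\begin{equation}\label{eq:g}
 \beta_\mu^2\,g_\mu+(3-\beta_\mu^2)\,g_\pi=\frac{15\,(1-c^2)}{2c^2}.
\end{equation}
\end{result}

\begin{proof}
One has $\av{w_f}=c$ and $\av{w_fu^2}=\frac13c^3(1+\frac25g_f)$. The weights do
not depend on the azimuth, so both responses are diagonal with $K_{11}=K_{22}$.
Both have trace $3c$. It remains to equate
\begin{equation}\label{eq:K33}
 K^{(0)}_{\pi,33}=c^3\big(1+\tfrac25g_\pi\big),\qquad
 K^{(0)}_{\mu,33}=\frac{3c-\beta_\mu^2c^3(1+\frac25g_\mu)}{3-\beta_\mu^2},
\end{equation}
which gives Eq.~\eqref{eq:g}.
\end{proof}

For KLOE we take the Collins--Soper axis~\cite{CS} and require
$\delta(Q)\le4$~MeV in both samples. This implies the track mass cuts of
Result~\ref{res:cuts}(a) for every $n$. With $M=\sqrt{Q^2}$, an admissible $c$
is the positive solution, when there is one, of
\begin{equation}\label{eq:cK}
 |Q_z|\,(1+Q_T/M)+\beta_\pi Q_0\,c
 =\cot50^\circ\,\big(\beta_\pi M\sqrt{1-c^2}-Q_T\big).
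\end{equation}
This is derived in Appendix~\ref{app:kloe}. At $Q_T=0$ the band is the whole
pion acceptance.

For BaBar we take $e_3$ along $\vec Q$. The track energies are
$(Q_0\pm\beta_f|\vec Q|u)/2$, so the momentum cut gives
\begin{equation}\label{eq:cB}
 c=\min_{f=\mu,\pi}\frac{Q_0-2\sqrt{1~{\rm GeV}^2+m_f^2}}{\beta_f|\vec Q|}.
\end{equation}
Near the edge of the angular acceptance, $c$ must be reduced further.

\section{Tests of the weights}\label{sec:tests}

For $c=1$, Eq.~\eqref{eq:g} is solved by $g_\mu=g_\pi=0$. This is the known
cancellation in the absence of track cuts~\cite{Rodrigo}.

As a second test we integrate the familiar angular distributions directly. Take
$\beta_\mu=1$, $c=1/2$ and $g_\mu=0$, so that $g_\pi=45/4$.
Table~\ref{tab:check} shows that the ratio of unweighted acceptances varies from
$22/13$ to $2/11$ with the polarisation. The weighted ratio is one in both cases.

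\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\gamma^*$ & $\mu$ density & $\pi$ density & $\mu$ counted & $\pi$ counted &
$\pi$ weighted\\\hline
transverse & $\frac34(1+u^2)$ & $\frac32(1-u^2)$ & $13/32$ & $11/16$ & $13/32$\\
longitudinal & $\frac32(1-u^2)$ & $3u^2$ & $11/16$ & $1/8$ & $11/16$\\\hline
\end{tabular}
\caption{Accepted fractions in the band $|u|<1/2$.}\label{tab:check}
\end{table}

In this example the pion weight is negative near $u=0$. Negative weights cannot
be avoided when the acceptance is narrow. Let both weights be nonnegative and
confined to $|u|<c$, with $c^2<1/3$. Then Eq.~\eqref{eq:D} gives
\begin{equation}
 \frac{K^{(0)}_{\pi,33}}{\tr K^{(0)}_\pi}\le c^2<\frac13<
 \frac{1-\beta_\mu^2c^2}{3-\beta_\mu^2}\le
 \frac{K^{(0)}_{\mu,33}}{\tr K^{(0)}_\mu}.
\end{equation}
At KLOE, with a photon along the beam and $q^2$ at the $\rho$ peak, both
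acceptances lie within $|u|<0.45$. No tightening of the cuts alone can therefore
produce a nonzero matched response there.

Signed weights cost statistical precision. A weighted sum of $N_f$ Poisson
distributed events has relative variance $V_f/N_f$, where $V_f$ is the mean of
$w_f^2$ divided by the square of the mean of $w_f$. For a transverse virtual
photon the density in $t=u/c$ is proportional to $1+\gamma_ft^2$, with
$\gamma_\pi=-c^2$ and $\gamma_\mu=\beta_\mu^2c^2/(2-\beta_\mu^2)$. The averages
of $P_2^2$, $t^2P_2$ and $t^2P_2^2$ over $[-1,1]$ are $1/5$, $2/15$ and
$11/105$. Hence
\begin{equation}\label{eq:V}
 V=\frac{\big(1+\frac\gamma3\big)\Big[1+\frac{g^2}{5}
 +\gamma\big(\frac13+\frac{4g}{15}+\frac{11g^2}{105}\big)\Big]}
 {\big(1+\frac\gamma3+\frac{2\gamma g}{15}\big)^2}.
\end{equation}

Near the $\rho$ peak the pions are more numerous, so we set $g_\mu=0$. The
statistical error of the ratio then grows by the factor
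$r=[(1+V_\pi N_\mu/N_\pi)/(1+N_\mu/N_\pi)]^{1/2}$ relative to counting in the
same band. Table~\ref{tab:cost} gives $r$ at $q^2=0.6$~GeV$^2$, using
$R_\pi/R_\mu\simeq8.7$ from Ref.~\cite{KLOE12}. The cost is larger away from the
peak. It almost disappears for a wide band, which a loose momentum cut such as
that of Ref.~\cite{BaBar26} makes possible.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}\hline
 & $c$ & $g_\pi$ & $V_\pi$ & $N_\pi/N_\mu$ & $r$\\\hline
KLOE, photon along the beam & 0.44 & 15.2 & 130 & 15 & 3.0\\
BaBar, central photon & 0.65 & 4.9 & 10 & 13 & 1.3\\
Wide band & 0.90 & 0.85 & 1.1 & 10 & 1.01\\\hline
\end{tabular}
\caption{Statistical cost of the exact cancellation, from Eq.~\eqref{eq:V},
for one-photon kinematics and a transverse virtual photon.}\label{tab:cost}
\end{table}

\section{Impact of higher orders on the pion form factor at BaBar and KLOE}
\label{sec:impact}

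With matched weights, missing or incorrect ISC of any order have no effect on
the ratio~\eqref{eq:main}. At BaBar the statistical price is small. At KLOE it
is appreciable, so we also give a cheaper estimator with a controlled bias.

Count the pions in the band. Give each muon event in the band the positive weight
\begin{equation}\label{eq:w0}
 w_0(Q)=\frac{(3-\beta_\mu^2)(3-c^2)}{6-3\beta_\mu^2+\beta_\mu^2c^2},
\end{equation}
which lies between 1 and 2. Let $|F_\pi|^2_{\rm est}$ be the value obtained by
inserting these two ISC spectra into Eq.~\eqref{eq:main}. Define the mean ratio
of longitudinal to transverse production,
\begin{equation}
 \lambda(q^2)=\frac{\int t_\perp\,d\rho^{33}}
 {\int t_\perp\,(d\rho^{11}+d\rho^{22})},\qquad t_\perp=\tfrac12c\,(3-c^2),
\end{equation}
where the integrals run over the selected $Q$ at fixed $Q^2=q^2$.

\begin{result}\label{res:bound}
For every positive $d\rho$, and in particular for the all-order one,
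\begin{equation}\label{eq:bound}
 |F_\pi|^2_{\rm est}\le|F_\pi|^2\le(1+2\lambda)\,|F_\pi|^2_{\rm est}.
\end{equation}
\end{result}

\begin{proof}
By Eq.~\eqref{eq:K33} and the trace $3c$, the pion response is
${\rm diag}(t_\perp,t_\perp,c^3)$. Before weighting, the muon response has
\[
 K_{11}=K_{22}=\frac{c\,(6-3\beta_\mu^2+\beta_\mu^2c^2)}{2(3-\beta_\mu^2)},
 \qquad K_{33}=\frac{c\,(3-\beta_\mu^2c^2)}{3-\beta_\mu^2}.
\]
Multiplication by $w_0$ turns it into
${\rm diag}(t_\perp,t_\perp,c^3+\kappa t_\perp)$, where
\[
 \kappa=\frac{18\,(1-c^2)}{(3-c^2)(6-3\beta_\mu^2+\beta_\mu^2c^2)}.
\]
Therefore
\begin{equation}\label{eq:exactbias}
 \frac{|F_\pi|^2}{|F_\pi|^2_{\rm est}}=1+
 \frac{\int\kappa\,t_\perp\,d\rho^{33}}
 {\int\big[t_\perp(d\rho^{11}+d\rho^{22})+c^3d\rho^{33}\big]}.
\end{equation}
Since $(1-c^2)/(3-c^2)\le1/3$ and $6-3\beta_\mu^2\ge3$, we have
$0\le\kappa\le2$. The diagonal elements of $d\rho$ are nonnegative, and
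Eq.~\eqref{eq:bound} follows.
\end{proof}

The constant 2 is approached for $\beta_\mu\to1$ and $c\to0$, so it cannot be
lowered in general. The rate, multiplicity and energy spectrum of the additional
photons enter the bound only through $\lambda$.

At $q^2=0.6$~GeV$^2$, the tree level value of $\rho^{33}/(\rho^{11}+\rho^{22})$
is at most $0.26\%$ anywhere in the KLOE cone (Appendix~\ref{app:tree}). Any
number of emissions exactly along the beams leaves this limit unchanged. In that
approximation the bias is at most $0.52\%$. A bias of 2\% would need
$\lambda\ge1\%$. Higher orders would have to raise the \emph{average}
longitudinal fraction to almost four times the \emph{largest} tree level value,
although most events lie near the beam axis, where that value vanishes.
Equation~\eqref{eq:bound} does not by itself bound $\lambda$. The bias can,
however, be measured, by comparing this estimator with that of
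Result~\ref{res:band}.

The published KLOE ratio is not of the matched type. By Eq.~\eqref{eq:trk2}, the
muon window contains no event with $\delta>18.7$~MeV. A pion sample which counts
such events cannot be matched by any muon weight. This makes precise the
observation of Ref.~\cite{DHLMZ}. Result~\ref{res:cuts}(a) shows that the defect
can be repaired on the pion side, with the muon selection left as it is. A
discrepancy which survived matched analyses of both experiments could not be
due to pure ISC at any order.

Three limitations remain. First, the results hold at particle level, so
resolution, efficiencies and backgrounds must be corrected separately. Second,
pion FSR needs a model. Third, $\sigma^{\rm nf}$ must be subtracted. Its
photonic part can be computed at NLO with the amplitudes of
Refs.~\cite{NLO,NLOpi} and is unknown at NNLO. Its size has to be evaluated
again for the weighted samples, because signed weights may enhance it.

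\section{Conclusions}\label{sec:concl}

Initial state corrections can be made to cancel exactly between
$\pi^+\pi^-\gamma$ and $\mu^+\mu^-\gamma$ events in the presence of the KLOE and
BaBar cuts. For this class of corrections, control of the muon normalisation
thereby passes from NLO with resummation, or NNLO for tagged photons, to all
orders. The small angle selection and the track mass cut are included. For KLOE
the weights can also absorb muon FSR through second order, together with all its
products with ISC, and to any order under the regularity assumption stated in
Section~\ref{sec:fsr}. Whether ISC contribute to the difference between the
published measurements is not decided here. The weights allow this to be tested
with existing data and without a higher order calculation of the ISC.

\appendix

\section{Event selections}\label{app:cuts}

We use the cuts of Ref.~\cite{NLO}, with $0.34<q^2/{\rm GeV}^2<0.96$ in both
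cases.
\begin{itemize}
\item KLOE: $\sqrt s=1.02$~GeV. Both tracks have $50^\circ<\theta<130^\circ$,
and the missing momentum lies within $15^\circ$ of a beam. Muons have
$80<\mt/{\rm MeV}<115$.
\item BaBar: $\sqrt s=10.56$~GeV. Both tracks have $20^\circ<\theta<160^\circ$
and momentum above 1~GeV. The photon energy, or missing energy, exceeds 3~GeV.
\end{itemize}
The masses are $m_\mu=105.66$~MeV and $m_\pi=139.57$~MeV.

\section{Kinematics of the acceptance}\label{app:kin}

\subsection{Track mass}

The track mass is defined by
$\sum_i(|\vec q_i|^2+\mt^2)^{1/2}=\sqrt s-|\vec q|$. With $\Delta=\mt^2-m_f^2$
and the track energies $E_i$, this reads
\begin{equation}\label{eq:trk0}
 \delta(q)=\sum_{i=1,2}\Big(\sqrt{E_i^2+\Delta}-E_i\Big).
\end{equation}
For physical $q$ one has $\delta\ge0$, and so $\Delta\ge0$. The triangle
inequality for the vectors $(E_i,\sqrt\Delta)$ gives
$(q_0+\delta)^2\ge q_0^2+4\Delta$. Together with $q_0+\delta\le\sqrt s$ this
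yields
\begin{equation}\label{eq:trk1}
 \Delta\le\tfrac12q_0\delta+\tfrac14\delta^2\le\tfrac12\sqrt s\,\delta .
\end{equation}
The first inequality is an equality for $E_1=E_2$.

Each term of Eq.~\eqref{eq:trk0} decreases with $E_i\ge m_f$ and is at most
$\Delta/(2E_i)$. Moreover $|E_1-E_2|\le|\vec q|$, so that $E_1E_2\ge q^2/4$.
Hence
\begin{equation}\label{eq:trk2}
 \delta\le2(\mt-m_f),\qquad \delta\le2\Delta\,q_0/q^2.
\end{equation}

\subsection{KLOE}\label{app:kloe}

Let $Q$ be physical with $Q^2\ge0.34$~GeV$^2$. Then
$|\vec Q|\le(s-Q^2)/(2\sqrt s)<0.344$~GeV and $\beta_fM>0.511$~GeV. Choose a
unit vector $\vec e$ orthogonal to $\vec Q$ and to the beams, and set
\begin{equation}\label{eq:sym}
 q_{1,2}=\tfrac12Q\pm\tfrac12\beta_fM\,(0,\vec e\,).
\end{equation}
These momenta are on shell and have equal energies. Their polar angles obey
\[
 |\cot\theta|\le\frac{|\vec Q|}{\beta_fM}<0.68<\cot50^\circ .
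\]
This is the direction needed for Result~\ref{res:cuts}(c).

Suppose in addition that some muon pair of momentum $Q$ has $\mt\le115$~MeV.
Then $\Delta_\mu\le2062$~MeV$^2$, and Eq.~\eqref{eq:trk2} gives
$\delta\le18.7$~MeV. Also $Q_0^2/Q^2=1+|\vec Q|^2/Q^2<1.35$. By
Eqs.~\eqref{eq:trk1} and~\eqref{eq:trk2}, the pion pair~\eqref{eq:sym} has
\[
 \Delta_\pi=\tfrac12Q_0\delta+\tfrac14\delta^2
 \le\Delta_\mu\frac{Q_0^2}{Q^2}+\tfrac14\delta^2<2880~{\rm MeV}^2 .
\]
Its track mass is below $149.6$~MeV, as needed for Result~\ref{res:cuts}(a).

Next consider the set~\eqref{eq:domain}. For $Q=q+k$ with $k_0\ge|\vec k|$, one
has $Q^2\ge q^2$ and
\[
 \delta(q)-\delta(Q)=k_0+|\vec Q|-|\vec Q-\vec k|\ge0 .
\]
This is property (i). For $\delta\le4$~MeV, Eq.~\eqref{eq:trk1} gives
$\Delta\le2040$~MeV$^2$. Thus, for every $n$, $\mt<115$~MeV for muons and
$\mt<147$~MeV for pions.

For property (ii) take $\chi=\varphi(\cos\theta_1)\varphi(\cos\theta_2)$, where
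$\varphi(x)$ is smooth, positive for $|x|<\cos50^\circ$ and zero elsewhere. The
track momenta never vanish, since $\beta_f>|\vec Q|/Q_0$, so $\chi$ is smooth.
It is positive at the configuration~\eqref{eq:sym}.

Finally, let $M_T^2=M^2+Q_T^2$. In the Collins--Soper frame,
\begin{align*}
 2q_{iz}&=Q_z\pm\beta_f\,(n_1Q_zQ_T+uMQ_0)/M_T,\\
 2\vec q_{iT}&=(Q_T,0)\pm\beta_f\,(n_1M_T,\,n_2M).
\end{align*}
Therefore $2|q_{iz}|\le|Q_z|(1+Q_T/M)+\beta_fQ_0|u|$ and
$2|\vec q_{iT}|\ge\beta_fM\sqrt{1-u^2}-Q_T$. The angular cut is passed if
\[
 \frac{|Q_z|(1+Q_T/M)+Q_T\cot50^\circ}{\beta_f}+Q_0|u|
 <M\sqrt{1-u^2}\,\cot50^\circ .
\]
For pions this holds when $|u|<c$, with $c$ from Eq.~\eqref{eq:cK}. It then
holds for muons too, because $\beta_\mu>\beta_\pi$.

\subsection{BaBar}

Let $\vec q_1,\vec q_2$ belong to a pion pair of momentum $Q$ which passes the
cuts or lies on their boundary. Choose a unit vector $\vec e$ orthogonal to
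$\vec Q$ and to the beams, with
$\vec e\cdot\vec q_1=-\vec e\cdot\vec q_2\ge0$. Consider muons with momenta
$\vec q_1+t\vec e$ and $\vec q_2-t\vec e$.

Their total three-momentum is $\vec Q$. Their total energy is below $Q_0$ at
$t=0$, because $m_\mu<m_\pi$, and grows without bound with $t$. It therefore
equals $Q_0$ at some $t>0$. The longitudinal momenta are unchanged, while each
squared transverse momentum has grown by $2t\,\vec e\cdot\vec q_1+t^2>0$. Both
muons thus pass the momentum and angular cuts strictly, as needed for
Result~\ref{res:cuts}(b). The argument covers any lower limits on momentum or
transverse momentum, and any polar range with $90^\circ$ in its interior.

\section{The first order final state kernel}\label{app:fsr}

In the rest frame of $Q$, let the photon have direction $\hat k$ and energy
$\omega=\xi(M^2-4m_\mu^2)/(2M)$, with $0\le\xi\le1$. Subtracting the soft limit
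of the real emission and adding it back gives
\begin{align}
 K_\mu^{(1)}[w](Q)={}&\av{w(Q,n)\,(a\one+b\,nn^T)}\nonumber\\
 &+\int_0^1\frac{d\xi}{\xi}\int d\Omega_{\hat k}\,
 \big\langle h(\xi)\,w(q_1,q_2)-h(0)\,w(Q,n)\big\rangle . \label{eq:K1}
\end{align}
The coefficients $a$ and $b$ contain the vertex correction and the integrated
soft term. Their sum is infrared finite. It consists of rational functions,
logarithms and dilogarithms of $\beta_\mu$, which are smooth for
$0<\beta_\mu<1$~\cite{Schwinger}.

The matrix $h$ depends on $M$, $\xi$, $\hat k$ and $n$. Up to a smooth function
of $M$, it is the tree level tensor for $\gamma^*\to\mu^+\mu^-\gamma$ multiplied
by $\omega^2(1-4m_\mu^2/q^2)^{1/2}$. Each term of that tensor has a polynomial
numerator and at most two denominators $q_i\cdot k$. These obey
\[
 \frac{q_i\cdot k}{\omega}\ge E_i-|\vec q_i|\ge\frac{m_\mu^2}{M}.
\]
So $h$ is smooth wherever $q^2>4m_\mu^2$. This region includes $\xi=0$ and the
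support of $w$.

The momenta $q_i$ are smooth functions of $Q$, $\xi$, $\hat k$ and $n$ in the
same region. The difference in Eq.~\eqref{eq:K1} is thus smooth and vanishes at
$\xi=0$, so it stays smooth after division by $\xi$. The integration region is
compact, and $(S_1)$ follows. The argument is unchanged in scalar QED.

\section{Polarisation at tree level}\label{app:tree}

In this appendix only, $m_e$ is neglected. Let $\epsilon_i$ and $b_i$ be the
energies and directions of the beams in the rest frame of $Q$. For one initial
state photon, massless muons are distributed as
$\sum_i\epsilon_i^2[1+(n\cdot b_i)^2]$~\cite{Collins}. The proof of
Result~\ref{res:weights} shows that this distribution determines the real
symmetric matrix $\rho$ uniquely. Contraction with $\one-nn^T$ confirms that
\begin{equation}
 \rho\propto\sum_{i=1,2}\epsilon_i^2\,(\one-b_ib_i^T).
\end{equation}

For the Collins--Soper axis, both beams have
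$1-(b_i\cdot e_3)^2=Q_T^2/M_T^2$. Hence
\begin{equation}
 \frac{\rho^{33}}{\rho^{11}+\rho^{22}}=\frac{Q_T^2}{2Q^2+Q_T^2}.
\end{equation}
This ratio does not depend on the $\epsilon_i$, so energy loss along the beams
does not change it. In the KLOE cone,
$Q_T\le\sin15^\circ\,(s-Q^2)/(2\sqrt s)$. At $Q^2=0.6$~GeV$^2$ this gives
$Q_T\le55.9$~MeV and the value $0.26\%$ used in Section~\ref{sec:impact}.

\begin{thebibliography}{99}
\small
\bibitem{RMCL} R.~Aliberti et al., \emph{Radiative corrections and Monte Carlo
tools for low-energy hadronic cross sections in $e^+e^-$ collisions},
arXiv:2410.22882.
\bibitem{BKM} S.~Binner, J.~H.~K\"uhn and K.~Melnikov, Phys. Lett. B 459 (1999)
279.
\bibitem{BaBar12} BaBar Collaboration, Phys. Rev. D 86 (2012) 032013,
arXiv:1205.2228.
\bibitem{BaBar26} BaBar Collaboration, arXiv:2611.04621.
\bibitem{KLOE12} KLOE and KLOE-2 Collaborations, D.~Babusci et al.,
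arXiv:1212.4524.
\bibitem{Rodrigo} G.~Rodrigo, H.~Czy\.z, J.~H.~K\"uhn and M.~Szopa, Eur. Phys.
J. C 24 (2002) 71, hep-ph/0112184; see in particular Section~5.4.
\bibitem{NLO} F.~Campanario, H.~Czy\.z, J.~Gluza, M.~Gunia, T.~Riemann,
G.~Rodrigo and V.~Yundin, JHEP 02 (2014) 114, arXiv:1312.3610.
\bibitem{NLOpi} F.~Campanario et al., Phys. Rev. D 100 (2019) 076004,
arXiv:1903.10197.
\bibitem{DHLMZ} M.~Davier, A.~Hoecker, A.-M.~Lutz, B.~Malaescu and Z.~Zhang,
arXiv:2312.02053.
\bibitem{NLOPS} E.~Budassi et al., \emph{Radiative return at NLOPS accuracy},
JHEP 05 (2026) 221, arXiv:2601.19530.
\bibitem{CEEX} T.~Dave, L.~Flower, J.~Paltrinieri and W.~J.~Torres Bobadilla,
arXiv:2611.27883.
\bibitem{Sherpa} S.~Delorme, C.~Earnshaw, F.~Krauss, A.~Price, N.~Salone and
A.~Si\'odmok, arXiv:2611.07067.
\bibitem{NNLO} Y.~Fang, S.~G\"undogdu, S.~Kollatzsch, M.~Rocco, A.~Signer and
Y.~Ulrich, \emph{NNLO initial-state corrections to
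$e^+e^-\to\mu^+\mu^-\gamma$}, arXiv:2610.09680.
\bibitem{CS} J.~C.~Collins and D.~E.~Soper, Phys. Rev. D 16 (1977) 2219.
\bibitem{EMST} M.~A.~Ebert, J.~K.~L.~Michel, I.~W.~Stewart and F.~J.~Tackmann,
arXiv:2006.11382.
\bibitem{BMT} R.~Balsach, G.~Marinelli and F.~J.~Tackmann, arXiv:2612.11889.
\bibitem{Jadach} S.~Jadach, hep-ph/0506180.
\bibitem{Bodek} A.~Bodek, Eur. Phys. J. C 67 (2010) 321, arXiv:0911.2850.
\bibitem{Glazov} A.~Glazov, Eur. Phys. J. C 80 (2020) 875, arXiv:2001.02933.
\bibitem{OO} D.~Atwood and A.~Soni, Phys. Rev. D 45 (1992) 2405; M.~Diehl and
O.~Nachtmann, Z. Phys. C 62 (1994) 397.
\bibitem{YFS} D.~R.~Yennie, S.~C.~Frautschi and H.~Suura, Annals Phys. 13 (1961)
379.
\bibitem{H2} F.~A.~Berends, W.~L.~van Neerven and G.~J.~H.~Burgers, Nucl. Phys.
B 297 (1988) 429; corrected by J.~Bl\"umlein, A.~De Freitas, C.~Raab and
K.~Sch\"onwald, arXiv:2003.14289.
\bibitem{H6} J.~Ablinger, J.~Bl\"umlein, A.~De Freitas and K.~Sch\"onwald,
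arXiv:2004.04287.
\bibitem{AV} A.~Arbuzov and U.~Voznaya, arXiv:2405.03443.
\bibitem{Schwinger} J.~Schwinger, \emph{Particles, Sources and Fields}, Vol.~3,
Addison-Wesley (1989).
\bibitem{Collins} J.~C.~Collins, Phys. Rev. Lett. 42 (1979) 291; F.~A.~Berends,
R.~Kleiss, P.~De Causmaecker, R.~Gastmans and T.~T.~Wu, Phys. Lett. B 103 (1981)
124.
\end{thebibliography}

\end{document}
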